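# Strongly anisotropic diffusion in three dimensions can be solved in almost linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of solving finite element discretizations of three-dimensional diffusion along a smooth direction field whose lines may be closed or chaotic. Smoothers with blocks of fixed size are known to fail as the anisotropy ratio $\epsilon$ tends to zero. We construct an additive Schwarz preconditioner whose subdomains are boxes in field-aligned coordinates, each inverted by FFT. For trilinear elements on a Cartesian grid with spacing $h$ and $N$ unknowns, the total work is $N^{1+o(1)}$. This holds for every smooth field when $\epsilon\ge h^2$, and for all $\epsilon\in[0,1]$ when the field is generic. For elements of degree at most three on non-aligned tetrahedral meshes, the work is $O(N\log N)$ for all $\epsilon\in[0,1]$, provided that no trapped field line touches the wall. Up to logarithmic factors, the same bound holds on any quasi-uniform mesh after a small random displacement of its vertices.

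## 1 Introduction

This paper concerns the linear systems that arise from the anisotropic diffusion problem

$$-\nabla\cdot\mathcal T\nabla u+\sigma u=f\ \text{ in }\Omega\subset\mathbb R^3,\qquad u=0\ \text{ on }\partial\Omega,\qquad \mathcal T=\epsilon I+(1-\epsilon)\,bb^\top. \tag{1}$$

Here $b$ is a unit vector field, $\epsilon\in[0,1]$ is the anisotropy ratio, and $\sigma\ge0$ is zero in steady state or an inverse time step. The main application is heat conduction in magnetized plasma, where $\epsilon$ can be as small as $10^{-12}$. In a confinement device the field is not aligned with the mesh, and its lines close up, wind around tori or wander chaotically.

Krzysik, Southworth and Philip [1] showed that overlapping Schwarz smoothers with blocks of fixed size are not robust as $\epsilon\to0$. They describe the existence of any efficient solver at realistic anisotropy as largely open. They also point out that the fast solver of [2] has been studied only for open field lines.

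Uniform multigrid convergence is known when the field is aligned with the grid [3, 4]. For a constant non-aligned direction in the plane there are two-level results [5, 6]. Auxiliary space methods [7] and spectral coarse spaces [8, 9] perform well in experiments on magnetic fields, and [10] gives a two-level theory for the latter, but these works do not bound the total work. The reduction to graph Laplacians in [11] loses a factor that depends on the anisotropy. For a variable field in three dimensions, the best general bounds we know are $O(N\epsilon^{-1/2})$, from conjugate gradients with an optimal Poisson preconditioner, and $O(N^2)$, from nested dissection with standard matrix multiplication [12].

We prove that almost linear work suffices, setup included, with closed and chaotic field lines allowed.

- For trilinear elements on a Cartesian grid, the work is $O(N^{1+\eta})$ for every $\eta>0$ (Theorem 1). The field may be aligned with the grid in some places and not in others.
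- For elements of degree at most three on non-aligned tetrahedral meshes, the condition number is bounded and the work is $O(N\log N)$ (Theorem 2).
- Non-alignment is the typical case among tetrahedral meshes (Theorem 3).

The proofs rest on two observations. First, a non-aligned mesh adds numerical diffusion across the field, the effect known as locking [13]. On suitable boxes this diffusion can be identified up to constants, and the discrete operator becomes equivalent to one with constant coefficients in field-aligned coordinates. Second, what the box solves miss is constant along the field inside each box. These components [14] involve only about $N^{2/3}$ unknowns, so we can afford $N^{1/3}$ iterations on them, whatever the global behavior of the field lines.

Several ingredients are borrowed. Local field-aligned coordinates are used for discretization in [15]. We use the auxiliary space framework [16, 17], balancing [18], Whitney coverings [19], and the patch form of the ghost penalty [20]. Adapting box sizes to a degenerating symbol is an idea of Fefferman and Phong, see [21].

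Section 2 fixes notation. Section 3 defines the preconditioner and states the results, and Section 4 lists what remains open. The proofs are in the appendices.

## 2 Preliminaries

### 2.1 Model problems

Let $\Omega$ be a bounded Lipschitz polyhedron. Let $\delta(x)$ be the distance from $x$ to its complement, and put $\Omega_t=\{\delta\ge t\}$. The field $b$ is $C^\infty$ and compactly supported in $\mathbb R^3$, with $|b|=1$ near $\bar\Omega$. We write $\partial_b=b\cdot\nabla$, and $\phi_t$ for the flow of $b$. A field line is *trapped* if it stays in $\bar\Omega$ for all $t\in\mathbb R$.

With $\|\cdot\|$ the $L^2$ norm and $|\cdot|_j$ the $H^j$ seminorm, the energy of (1) satisfies

$$a(u)\asymp\|\partial_bu\|^2+\epsilon|u|_1^2+\sigma\|u\|^2 .$$

We consider two finite element spaces $V_h\subset H^1_0(\Omega)$, each of dimension $N\asymp h^{-3}$.

- *Cartesian:* trilinear elements on the uniform grid of spacing $h$ in $\Omega=(0,1)^3$. Here we set $p=1$.
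- *Tetrahedral:* Lagrange elements of degree $p$ on a conforming quasi-uniform mesh with element diameters at most $h$.

The stiffness matrix is $A$ and nodal interpolation is $I_h$. Functions in $V_h$ are extended by zero. We assume $\sigma\le h^{-2}$, since Jacobi is an optimal preconditioner for larger $\sigma$. We identify symmetric matrices with their quadratic forms.

Implied constants may depend on $\Omega$, $b$, the mesh quality and the fixed parameters $p,\eta,\gamma,\lambda$. They never depend on $h$, $\epsilon$, $\sigma$ or the parameter $R$ below, and $h$ is taken sufficiently small. To *solve* the system means to reduce the error in the $A$-norm by a fixed factor. Work counts real arithmetic operations, including setup, given $A$ and unit-cost evaluation of $b$ and $\nabla b$.

### 2.2 Auxiliary space preconditioners

**Lemma 1** (Auxiliary space lemma [16, 17]). *Let $\mathcal P$ be a surjective matrix, let $\mathcal G$ be symmetric positive definite (SPD), and let $\mathcal B=\mathcal P\mathcal G^{-1}\mathcal P^\top$. Then*

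$$\mathcal B^{-1}(u)=\min\{\mathcal G(y):\mathcal Py=u\}.$$

*Suppose that $A(\mathcal Py)\le\Theta_1\mathcal G(y)$ for all $y$, and that every $u$ has a preimage with $\mathcal G(y)\le\Theta_2A(u)$. Then $\operatorname{cond}(\mathcal BA)\le\Theta_1\Theta_2$.*

Preconditioned conjugate gradients then solves the system in $O(\sqrt{\Theta_1\Theta_2})$ iterations.

### 2.3 Splines

We use tensor-product $C^{q-1}$ splines of degree $q$ on squares and cubes, periodic or not. The knot spacing $w$ is always the side length divided by a power of two. The $L^2$ projection $\Pi$ onto such a space satisfies [22]

$$|z-\Pi z|_j\lesssim w^{k-j}|z|_k,\qquad 0\le j\le k\le q. \tag{2}$$

Splines satisfy $|g|_j\lesssim w^{-j}\|g\|$ for $j\le q$. The B-spline basis sums to one and, after scaling, is uniformly stable in $L^2$.

## 3 Flow-box Schwarz preconditioning

The preconditioner is built for a form $\bar a\ge a$ with matrix $\bar A$, which is afterwards compared with $a$. Sections 3.1 and 3.2 give the general construction. Sections 3.3 and 3.4 choose its parameters and state the results.

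### 3.1 Flow boxes and local solves

Fix a width $\rho\ge h$ and a radius function $r$ with Lipschitz constant at most $1/100$, such that

$$h\lesssim r\le\min(\delta,r_*)/100\quad\text{on }\Omega_\rho .$$

The constant $r_*\le1$ is fixed below. Whitney's construction [19] gives centers $x_i\in\Omega_\rho$, radii $r_i=r(x_i)$ and cutoffs $\chi_i\in C_c^\infty(B(x_i,r_i))$ with

$$\chi_i\ge0,\qquad \sum_i\chi_i\le1,\qquad \sum_i\chi_i=1\text{ on }\Omega_\rho,\qquad |\nabla^j\chi_i|\lesssim r_i^{-j}.$$

Put $B_i=B(x_i,11r_i)$. Each ball $2B_i$ comes within distance $O(h)$ of boundedly many others, and those have comparable radii.

For each $i$, relabel the axes so that $b_1(x_i)$ is a largest component of $b(x_i)$ in absolute value. Define *flux coordinates* $X_i(x)=(s,y)$ as follows. The number $s$ is the first component of $x-x_i$. The vector $y\in\mathbb R^2$ is the position, relative to $x_i$, at which the field line through $x$ crosses the plane $s=0$.

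For $r_*$ small, $X_i$ and $X_i^{-1}$ are defined on balls of radius $r_*$, have Lipschitz constant $2$, and have derivatives of every order bounded uniformly in $i$. Moreover

$$\partial_b(z\circ X_i)=b_1\,(\partial_sz)\circ X_i,\qquad \tfrac12\le|b_1|\le1 .$$

Let $Q_i=(-3r_i,3r_i)^3$. The *flow box* $X_i^{-1}(Q_i)$ lies in $B_i$. For a function $z$ on $Q_i$, put

$$P_iz=I_h(\chi_i\cdot z\circ X_i),$$

$$e_i(z)=\|\partial_sz\|^2+\epsilon|z|_1^2+\sigma\|z\|^2+\mathcal N_i(z)^2,\qquad e_i^+(z)=e_i(z)+r_i^{-2}\|z\|^2 .$$

The seminorm $\mathcal N_i$ has constant coefficients and models the numerical diffusion. The local space consists of the periodic splines of degree $q$ and spacing $\hat h_i$ on $Q_i$. On this space $e_i^+$ has a three-level circulant matrix $E_i$, which is inverted by FFT.

### 3.2 The flux-tube coarse problem

A coarse vector $c$ has two parts:

- a finite element function $u_\partial$ whose nodal values vanish on $\Omega_\rho$;
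- for each box, a nonperiodic spline $g_i(y)$ of degree $q$ and spacing $w_i$, regarded as a function on $Q_i$ that is constant in $s$.

Its prolongation is $P_0c=u_\partial+\sum_iP_ig_i$. Let $m$ be the number of coarse unknowns. Given an SPD matrix $D$ with $O(m)$ nonzeros, put

$$S=P_0^\top\bar AP_0+h^{2p+2}D .$$

**Lemma 2** (Coarse solve). *Suppose $S\le\Theta D$ with $\Theta\ge1$, and let $\kappa\ge1$. Let $Z$ have linearly independent columns, possibly none. Put $\Pi_Z=I-Z(Z^\top SZ)^{-1}Z^\top S$ and*

$$\mathcal C=Z(Z^\top SZ)^{-1}Z^\top+\Pi_Z\big(\Pi_Z^\top S\,\Pi_Z+\kappa^{-1}D\big)^{-1}\Pi_Z^\top .$$

*Then*

$$\mathcal C^{-1}(c)=S(c)+\kappa^{-1}\min_zD(c-Zz). \tag{3}$$

*Replacing the second inverse by $O(\sqrt{\Theta\kappa})$ Chebyshev steps, preconditioned by any matrix spectrally equivalent to $D$, changes this form by at most a factor of two.*

With this approximation of $\mathcal C$, the preconditioner is

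$$\mathcal B=h^{-1}I+\sum_iP_iE_i^{-1}P_i^\top+P_0\,\mathcal C\,P_0^\top . \tag{4}$$

**Lemma 3** (Setup). *For the parameters chosen below, $S$ has $O\big(m\max_i(1+h/w_i)^2\big)$ nonzeros. The boxes, $S$, and sufficiently accurate matrices $P_i$ and $P_0$ can be computed in $O(N\log N)$ operations.*

### 3.3 Results for Cartesian grids

Replace $\epsilon$ by $\max(\epsilon,h^2)$ throughout the construction, and call the resulting form $\bar a$. The numerical diffusion in direction $k$ disappears where $b_k=0$, so the boxes must shrink there. Put $\beta_k=|b_k|+h$ and

$$r_0=\min\Big\{r_*,\ \delta,\ \min_k\frac{\beta_k}{|\nabla b_k|}\Big\},\qquad r(x)=\frac1{400}\min_{\text{nodes }z\in\bar\Omega}\big(r_0(z)+\|x-z\|_{\ell^1}\big).$$

Take $\rho=h$, so that $u_\partial=0$. For a small $\eta>0$, take $q\ge2+4/\eta$ and $\hat h_i=w_i\asymp h^{1+\eta}$. With $\beta_k$ evaluated at $x_i$, let

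$$\mathcal N_i(z)^2=h^2\sum_{k,l}W_{kl}^2\|\partial_k\partial_lz\|^2,\qquad W_{kk}=\beta_k,\qquad W_{kl}=\beta_k\beta_l\quad(k\ne l).$$

Append to $c$ one scalar $t_i$ per box, which $P_0$ ignores. Write $i\sim j$ if $B(x_i,r_i)$ meets $B(x_j,r_j)$, and write $i\in\partial$ if $B(x_i,r_i)\not\subset\Omega_h$. Take $Z$ empty, $\kappa=h^{-2}$, and

$$D(c)\asymp\sum_i\big(|g_i|_1^2+r_i^{-2}\|g_i-t_i\|^2+\sigma\|g_i\|^2\big)+\sum_{i\sim j}r_i(t_i-t_j)^2+\sum_{i\in\partial}r_it_i^2 . \tag{5}$$

The right-hand side is equivalent to a graph Laplacian with one grounded vertex, which we take as $D$.

**Theorem 1** (Cartesian grids). *For every $\eta>0$, the trilinear finite element system for (1) can be solved in $O(N^{1+\eta})$ operations in each of the following cases:*

1. *$\epsilon\ge h^2$;*
2. *$\sigma\ge1$, and $\epsilon\in[0,1]$ is arbitrary;*
3. *every trapped field line contains a point where $b_1b_2b_3\ne0$, and $\epsilon\in[0,1]$ is arbitrary.*

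*In all other cases with $\epsilon>0$, the work is $O(N^{1+\eta}h\epsilon^{-1/2})$. One setup step is randomized. The bounds refer to its expected cost, and it succeeds with high probability.*

Cases 1 and 2 assume nothing about the field beyond smoothness. Even in the worst case, the bound improves on $O(N\epsilon^{-1/2})$ by a factor of almost $N^{1/3}$.

**Remark 1** (Genericity). The hypothesis of case 3 holds for an open and dense set of fields. Openness follows from compactness of $\bar\Omega$. For density, the equations $\partial_b^jb_k=0$, $j=0,\dots,3$, have codimension four among 3-jets of unit fields. By Thom's transversality theorem, a generic field has no component that vanishes along an arc of a field line.

### 3.4 Results for tetrahedral meshes

Let $2\le R\le\log^2(1/h)$, and let $\mathcal F$ be the set of faces at distance at least $Rh$ from $\partial\Omega$.

**Definition 1** (Non-alignment). A face with barycenter $x_F$ and unit normal $n_F$ is *transversal* if $|b(x_F)\cdot n_F|\ge\gamma$. The mesh is *$(\gamma,R)$-non-aligned* if, for each $F\in\mathcal F$, the two elements sharing $F$ are joined by a chain of at most $R$ elements in which consecutive elements share a transversal face.

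Let $u_K$ be the polynomial that equals $u$ on the element $K$. For $F=K\cap K'$, put $\omega_F=K\cup K'$ and $\pi_F=u_K-u_{K'}$. Define

$$J(u)=h^{-2}\sum_{F\in\mathcal F}\|\pi_F\|_{\omega_F}^2,\qquad \bar a=a+J .$$

Take $\rho=100Rh$, $r=\min(\delta,r_*)/100$, $q=p+1$, $\hat h_i\asymp h$, and

$$\mathcal N_i(z)=h^p|z|_{p+1},\qquad w_i\asymp\max\big\{r_i\sqrt\epsilon,\ (r_ih^p)^{1/(p+1)}\big\}.$$

Let $D$ be the diagonal of the form $h^{-2}\|u_\partial\|^2+\sum_i(r_i^{-2}+\sigma)\|g_i\|^2$. The diagonal is equivalent to the form itself.

Call a box a *core box* if $\delta(x_i)\ge\delta_0/2$, with the constant $\delta_0$ of Lemma C.2. There are $O(1)$ core boxes. The columns of $Z$ are the B-splines of spacing $H_i\asymp\max(H,w_i)$ on these boxes, where $H_i=w_i$ if $w_i\ge H$, and $H_i\ge w_i$ otherwise. We take $H=h^{1/2}$ if $p\le3$ or $\epsilon\ge h^3$, and $H=h^{p/(p+3)}$ otherwise. Finally, put

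$$\tau=\epsilon H^{-2}+h^{2p}H^{-2p-2},\qquad \kappa=R^2h^{-2}+\tau^{-1}.$$

**Theorem 2** (Tetrahedral meshes). *Suppose that $\epsilon\ge h^2$, or that no trapped field line touches $\partial\Omega$.*

1. *On every quasi-uniform mesh, $\operatorname{cond}(\mathcal B\bar A)\lesssim1$.*
2. *If the mesh is $(\gamma,R)$-non-aligned, then $\operatorname{cond}(\mathcal BA)\lesssim R^{2p+4}$.*
3. *If $p\le3$ or $\epsilon\ge h^3$, then $\mathcal B$ can be set up and applied in $O(R^2N\log N)$ operations. Otherwise $O(R^2N^{2p/(p+3)})$ operations suffice.*

The condition on trapped lines describes a confined core surrounded by a layer of field lines that reach the wall. Inside the core the field is arbitrary. For fixed $R$ and $p\le3$, the standard finite element system is thus solved in $O(N\log N)$ operations for all $\epsilon\in[0,1]$.

**Theorem 3** (Non-alignment is typical). *Displace each interior vertex of a quasi-uniform mesh independently and uniformly in a ball of radius $\lambda h$. Here $\lambda>0$ is fixed and small enough to preserve quasi-uniformity. There is a $\gamma>0$ such that:*

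1. *with probability at least $1-h$, the new mesh is $(\gamma,R)$-non-aligned with $R=O(\log(1/h))$;*
2. *some displacement of this size makes the mesh $(\gamma,2)$-non-aligned, and one can be found in expected time $O(N)$.*

**Remark 2** (Arbitrary meshes). On an aligned mesh one may use $\bar a$ itself as the discretization, and then parts 1 and 3 of Theorem 2 apply directly. If $u$ solves (1), the resulting $u_h$ satisfies $\bar a(u_h-I_hu,v)=a(u-I_hu,v)-J(I_hu,v)$. Hence $\bar a(u_h-I_hu)\lesssim h^{2p}|u|_{p+1}^2$, the same bound as for the standard method.

## 4 Conclusions

The failure of small blocks found in [1] is not a barrier to fast solution. Large blocks become cheap in flux coordinates, and the global dynamics of the field can be confined to a coarse problem of one lower dimension. This gives almost linear work in three dimensions, uniformly in the anisotropy ratio.

The results have limits.

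- Almost linear work is not proved for nongeneric fields on Cartesian grids when $\epsilon\ll h^2$ and $\sigma\ll1$.
- On tetrahedral meshes it is not proved for $p\ge4$ with $\epsilon\ll h^3$, or for $\epsilon\ll h^2$ when a trapped line touches the wall.
- Null points of the field are excluded, and the constants depend on the field.
- The solver does not remove the discretization error caused by locking.

We have not implemented the method, so its practical efficiency is untested.

## References

1. O. A. Krzysik, B. S. Southworth, B. Philip, Overlapping Schwarz methods are not anisotropy-robust multigrid smoothers, arXiv:2501.00938.
2. G. A. Wimmer, B. S. Southworth, T. J. Gregory, X.-Z. Tang, SIAM J. Sci. Comput. 46 (2024); arXiv:2301.13351.
3. R. Stevenson, Numer. Math. 66 (1993).
4. J. H. Bramble, X. Zhang, Math. Comp. 70 (2001).
5. G. Yu, J. Xu, L. Zikatanov, Numer. Linear Algebra Appl. 20 (2013); arXiv:1105.1173.
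6. M.-H. Chen, A. Greenbaum, Numer. Linear Algebra Appl. 22 (2015).
7. D. Green, X. Hu, J. Lore, L. Mu, M. L. Stowell, arXiv:2109.05085.
8. M. Vasilyeva, G. A. Wimmer, B. S. Southworth, arXiv:2412.08355.
9. B. S. Southworth, H. Al Daas, G. A. Wimmer, E. Threlfall, arXiv:2601.04112.
10. O. A. Krzysik, B. S. Southworth, H. Al Daas, arXiv:2606.18404.
11. E. Boman, B. Hendrickson, S. Vavasis, SIAM J. Numer. Anal. 46 (2008).
12. R. J. Lipton, D. J. Rose, R. E. Tarjan, SIAM J. Numer. Anal. 16 (1979).
13. I. Babuška, M. Suri, SIAM J. Numer. Anal. 29 (1992).
14. I. Yavneh, SIAM J. Sci. Comput. 19 (1998).
15. F. Hariri, M. Ottaviani, Comput. Phys. Commun. 184 (2013).
16. J. Xu, Computing 56 (1996).
17. M. Griebel, P. Oswald, Numer. Math. 70 (1995).
18. J. Mandel, Comm. Numer. Methods Engrg. 9 (1993).
19. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton, 1970.
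20. C. Lehrenfeld, M. Olshanskii, ESAIM Math. Model. Numer. Anal. 53 (2019).
21. C. Fefferman, Bull. Amer. Math. Soc. 9 (1983).
22. L. L. Schumaker, *Spline Functions: Basic Theory*, Cambridge, 2007.
23. R. Kyng, S. Sachdeva, Approximate Gaussian elimination for Laplacians, FOCS 2016.
24. R. A. Moser, G. Tardos, J. ACM 57 (2010).

## Appendix A. Derivations common to both discretizations

### A.1 Coarse solve and setup

*Proof of Lemma 2.* By Lemma 1, $\mathcal C^{-1}(c)$ is the minimum of $S(Zz)+S(\Pi_Ze)+\kappa^{-1}D(e)$ subject to $Zz+\Pi_Ze=c$. The ranges of $Z$ and $\Pi_Z$ are $S$-orthogonal, so the first two terms sum to $S(c)$. The vector $e$ runs over $c+\operatorname{range}Z$. This gives (3).

The matrix in the second inverse lies between $\kappa^{-1}D$ and $(\Theta+1)D$. A fixed number of Chebyshev steps from a zero initial guess is a symmetric linear operator, and the standard error bound gives the last claim. ∎

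*Proof of Lemma 3.* A coarse basis function of box $i$ is supported within distance $O(h)$ of a tube of field lines of width $O(w_i)$. For a neighboring box $j$, the coordinate $y$ of $X_j$ is defined on all of $B_i$, is Lipschitz, and is constant along field lines. It therefore varies by $O(w_i+h)$ on that support.

Since $w_j\asymp w_i$, the function interacts with $O((1+h/w_i)^2)$ tube functions, and so does each nodal function. Each node lies in the support of $O(1)$ B-splines, so $S$ is assembled in $O(N\log N)$ operations.

The Cartesian radius function is a distance transform on the grid. The centers can be chosen greedily from a lattice of spacing $\asymp h$, at cost $O(\sum_i(r_i/h)^3)=O(N)$.

Flux coordinates are needed only at mesh nodes. Fix $L$. In box $i$, trace field lines from a lattice of spacing $\sqrt h$, using a Runge–Kutta method of order $2L$ with step $\sqrt h$. Then interpolate to the nodes with local polynomials of degree $2L$. The error is $O(h^L)$, and the cost per box is

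$$O\big((1+r_i/\sqrt h)^4+(r_i/h)^3\big)=O\big((r_i/h)^3\big).$$

Every form in the construction lies between $h^C$ and $h^{-C}$ times the identity, with $C$ independent of $L$. For $\bar a$ this follows from $\epsilon\ge h^2$ or from Lemma C.2. For large $L$, the errors in $P_i$ and $P_0$ thus have a negligible effect on all upper bounds below. In the splitting (7) they can be moved into $u_J$. ∎

### A.2 The splitting

On $Q_i$, and for $j\le p+1$, the interpolation inequalities and $h\lesssim r_i$ give

$$h^pr_i^{\,j-p-1}|z|_j\lesssim h^p|z|_{p+1}+r_i^{-1}\|z\|,\qquad h\beta_lr_i^{-1}\|\partial_lz\|\lesssim h\beta_l\|\partial_l^2z\|+r_i^{-1}\|z\| . \tag{6}$$

Also $W_{kl}\lesssim\beta_l$. By Leibniz's rule, multiplication by a cutoff $\zeta$ with $|\nabla^j\zeta|\lesssim r_i^{-j}$ is therefore bounded in $e_i^+$, for both discretizations.

Let $u\in V_h$, and let $\tilde u$ be a smooth approximation of it, chosen in Appendices B and C. Let $\zeta_i\in C_c^\infty(Q_i)$ be such a cutoff, equal to one on $(-2r_i,2r_i)^3$. On $Q_i$ define

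$$\hat u_i=\tilde u\circ X_i^{-1},\qquad f_i=\text{mean of }\hat u_i\text{ in }s,\qquad g_i=\Pi f_i,\qquad z_i=\zeta_i(\hat u_i-g_i),\qquad v_i=\Pi z_i .$$

The first projection is onto the coarse splines, and the second is onto the periodic ones. Put $u_\partial=I_h\big((1-\sum_i\chi_i)u\big)$, and let $c$ consist of $u_\partial$ and the $g_i$. Then

$$u=u_J+\sum_iP_iv_i+P_0c,\qquad u_J=\sum_iI_h\big(\chi_i(u-\tilde u)\big)+\sum_iP_i(z_i-v_i). \tag{7}$$

Averaging in $s$ does not increase the $L^2$ norm of any derivative. By (2), the Poincaré inequality in $s$, and the cutoff bound,

$$|g_i|_j\lesssim|f_i|_j\le|\hat u_i|_j\quad(j\le q),\qquad e_i^+(z_i)\lesssim e_i(\hat u_i)+e_i^+(f_i-g_i). \tag{8}$$

**Lemma A.1** (Reduction). *Suppose that, for some $\Theta\ge1$:*

- *(i) $\bar a(P_iv)\lesssim\Theta\,e_i^+(v)$ for all periodic splines $v$;*
- *(ii) $h^{-2}\|u_J\|^2+\sum_ie_i^+(v_i)\lesssim\bar a(u)$ for all $u$;*
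- *(iii) $h^{2p+2}D(c)+\kappa^{-1}\min_zD(c-Zz)\lesssim\bar a(u)$ for all $u$.*

*Then $\operatorname{cond}(\mathcal B\bar A)\lesssim\Theta^2$.*

*Proof.* The preconditioner (4) has the form of Lemma 1, with

$$\mathcal G\asymp h^{-2}\|u_J\|^2+\sum_ie_i^+(v_i)+\mathcal C^{-1}(c).$$

The inverse inequality, bounded overlap, (i) and (3) give $\Theta_1\lesssim\Theta$. For the splitting (7) we have $P_0c=u-u_J-\sum_iP_iv_i$. Hence $\bar a(P_0c)\lesssim\Theta\,\bar a(u)$ by (i) and (ii). Together with (ii), (iii) and (3), this gives $\Theta_2\lesssim\Theta$. ∎

## Appendix B. Derivations of the Cartesian results

Except in Lemma B.5 and in the last step of the proof of Theorem 1, we assume $\epsilon\ge h^2$. Thus $\bar a=a$ and $\|u\|^2\lesssim|u|_1^2\lesssim h^{-2}a(u)$.

### B.1 Auxiliary results

**Lemma B.1** (Radii). *On $B_i$ we have $\beta_k\asymp\beta_k(x_i)$ and $r_i|\nabla b_k|\lesssim\beta_k(x_i)$. Moreover, $\sum_ir_i^2\lesssim h^{-\eta}\log(1/h)$.*

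*Proof.* Let $x\in B_i$, and let $z$ be a nearest node. The definition of $r$ gives $r_i\lesssim r_0(z)+h$, so $r_i|\nabla b_k(z)|\lesssim\beta_k(z)$. Both $\nabla b_k$ and $\beta_k$ change by $O(h)$ between $z$ and $x$, and $\beta_k\ge h$. Hence $r_i|\nabla b_k|\lesssim\beta_k$ on $B_i$. Gronwall's inequality gives the first two claims.

Cover $\Omega$ by cubes of side $\ell=h^\eta$. Near each cube, $b_k$ differs by $O(h)$ in $C^1$ from a Taylor polynomial $P$ of degree $n=\lceil1/\eta\rceil$. For $t\le\ell$, call a point $x$ of the cube *good* if

$$t\,|\partial_j\partial^\alpha P(x)|\le|\partial^\alpha P(x)|$$

for all $j$, all $\alpha$ and each of the three polynomials.

A nonzero univariate polynomial $\pi$ with roots $\xi_\nu$ satisfies $|\pi'/\pi|(\xi)\le\sum_\nu|\xi-\xi_\nu|^{-1}$. So each of these inequalities fails on a set of length at most $2n^2t$ on each line parallel to the $j$th axis. The bad points therefore have measure $O(t\ell^2)$ per cube, and $O(t/\ell)$ in total.

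At a good point, $t^{|\alpha|}|\partial^\alpha P(x)|\le|P(x)|$ for all $\alpha$. On $B(x,ct)$, with $c$ small, we then have $|P|\ge|P(x)|/2$ and $t|\nabla P|\lesssim|P(x)|$. Hence $t|\nabla b_k|\lesssim\beta_k$ there. If also $\delta(x)\ge2t$, it follows that $r(x)\gtrsim t$.

Thus $|\{x\in\Omega:r(x)\le t\}|\lesssim th^{-\eta}$ for all $t$. Since $r\gtrsim h$ on the balls,

$$\sum_ir_i^2\lesssim\sum_i\int_{B(x_i,r_i)}\frac{dx}{r}\lesssim h^{-\eta}\log(1/h).\qquad∎$$

**Lemma B.2** (Change of variables). *If $V=z\circ X_i$, then at corresponding points of the flow box and of $Q_i$,*

$$\sum_{k,l}W_{kl}|\partial_k\partial_lV|+|\nabla V|\asymp\sum_{k,l}W_{kl}|\partial_k\partial_lz|+|\nabla z| .$$

*Proof.* Let $\Psi=X_i^{-1}$ and $\theta_k=b_k/b_1$. For $k=2,3$,

$$\Psi_k(s,y)=x_{i,k}+y_k+\int_0^s\theta_k(\Psi(s',y))\,ds' .$$

By Lemma B.1, $|\theta_k|+r_i|\nabla\theta_k|\lesssim\beta_k$. So $D\Psi=I+E$, where row $k$ of $E$ is $O(\beta_k)$. The inverse $I-E(D\Psi)^{-1}$ has the same structure. Let $M$ be either matrix. Then

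$$\beta_j|M_{kj}|\lesssim\beta_k\ \text{ for all }j,k,\qquad |M_{kj}|\lesssim\beta_k\ \text{ for }k\ne j .$$

By the chain rule, it suffices to show $W_{jn}|M_{kj}M_{ln}|\lesssim W_{kl}$. If $j\ne n$, the left side is $O(\beta_k\beta_l)$. The same holds if $j=n$ and one of $k,l$ differs from $j$. In both cases we use $\beta_k\beta_l\lesssim W_{kl}$. The remaining case $j=n=k=l$ is immediate. ∎

**Lemma B.3** (Transfer). *For every spline $v$ of spacing $\hat h_i$ on $Q_i$,*

$$a(P_iv)\lesssim h^{-3\eta}e_i^+(v),\qquad |P_iv|_1^2\lesssim h^{-3\eta}\big(|v|_1^2+r_i^{-2}\|v\|^2\big),\qquad \|P_iv\|^2\lesssim h^{-3\eta}\|v\|^2 .$$

*Proof.* Let $V=\chi_i\cdot v\circ X_i$. Let $K$ be a cell with vertices $z$ and trilinear basis functions $\lambda_z$. On $K$,

$$\partial_kI_hV=\sum_z\lambda_z\,d_kV(z),$$

where $d_kV(z)$ is the difference quotient along the edge of $K$ at $z$ in direction $k$. It differs from $\partial_kV(z)$ by at most $h\sup_K|\partial_k^2V|$. Therefore

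$$\sup_K|\partial_bI_hV|\lesssim\sup_K\Big(|\partial_bV|+h|\nabla V|+h\sum_k\beta_k|\partial_k^2V|\Big).$$

Likewise $|\nabla I_hV|\lesssim\sup_K|\nabla V|$ and $|I_hV|\le\sup_K|V|$.

By Lemma B.2, Leibniz's rule and $h\le\sqrt\epsilon$, the square root of the energy density of $I_hV$ on $K$ is at most a constant times the supremum, over $X_i(K\cap\operatorname{supp}\chi_i)$, of

$$|\partial_sv|+(r_i^{-1}+\sqrt\sigma)|v|+\sqrt\epsilon\,|\nabla v|+h\sum_{k,l}W_{kl}|\partial_k\partial_lv|+hr_i^{-1}\sum_l\beta_l|\partial_lv| .$$

Each derivative of $v$ is a piecewise polynomial. Its supremum is thus at most $C\hat h_i^{-3/2}$ times its $L^2$ norm on the spline cells involved. Each spline cell is involved for $O(1)$ cells $K$.

Summing over $K$ and using (6) gives the first bound, because $(h/\hat h_i)^3\asymp h^{-3\eta}$. The other two bounds follow in the same way. ∎

**Lemma B.4** (Lifting). *Every $u\in V_h$ has a smooth lifting $\tilde u$ that equals $u$ at all nodes and satisfies*

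$$h^j|\tilde u|_j\lesssim\|u\|\quad(j\le q),\qquad h^{-1}\|\tilde u-u\|+|\tilde u|_1+h|\tilde u|_2\lesssim|u|_1,\qquad \sum_ie_i(\hat u_i)\lesssim a(u).$$

*Proof.* Let $\Lambda$ be the trilinear hat function on $\mathbb Z^3$, and let $\varphi_0$ be a Gaussian. The periodic function

$$\mu(\xi)=\sum_{l\in\mathbb Z^3}(\widehat\Lambda\widehat\varphi_0)(\xi+2\pi l)$$

is smooth and positive. Define the Schwartz function $\varphi$ by $\widehat\varphi=\widehat\varphi_0/\mu$. Then $\int\varphi=1$. By Poisson summation, $\Lambda*\varphi$ equals one at the origin and zero at the other lattice points.

Put $\tilde u=u*\varphi_h$, where $\varphi_h=h^{-3}\varphi(\cdot/h)$. This function interpolates $u$, and the first two estimates are standard properties of convolution.

For any Schwartz function $\psi$,

$$\partial_b(u*\psi_h)(x)=(\partial_bu*\psi_h)(x)+\int\psi_h(x-x')\,(b(x)-b(x'))\cdot\nabla u(x')\,dx' .$$

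Taking $\psi=\varphi$ and $\psi=\partial_j\varphi$ gives

$$\|\partial_b\tilde u\|+h\|\nabla\partial_b\tilde u\|\lesssim\|\partial_bu\|+h|u|_1\lesssim a(u)^{1/2}.$$

Let $F$ be a grid face normal to the $k$th axis, with center $x_F$ and adjacent cells forming $\omega_F$. Only $\partial_ku$ jumps across $F$, so the jump of $b(x_F)\cdot\nabla u$ is $b_k(x_F)[\partial_ku]$. The inverse trace inequality gives

$$h^{1/2}\beta_k(x_F)\,\|[\partial_ku]\|_F\lesssim\|\partial_bu\|_{\omega_F}+h|u|_{1,\omega_F}.$$

The distribution $\partial_k^2u$ is the sum of these jumps times surface measure. Also, for $x'\in F$,

$$\beta_k(x)\lesssim(1+|x-x'|/h)\,\beta_k(x_F).$$

The decay of $\varphi$ and the Cauchy–Schwarz inequality now yield

$$h^2\|\beta_k\partial_k^2\tilde u\|^2\lesssim\sum_Fh\,\beta_k(x_F)^2\|[\partial_ku]\|_F^2\lesssim a(u).$$

For the mixed derivatives, let $\{k,l,n\}=\{1,2,3\}$. Then

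$$2b_kb_l\,\partial_k\partial_l\tilde u=(b_k\partial_k+b_l\partial_l-b_n\partial_n)\partial_b\tilde u-b_k^2\partial_k^2\tilde u-b_l^2\partial_l^2\tilde u+b_n^2\partial_n^2\tilde u+O(|\nabla\tilde u|).$$

Since $\beta_k\beta_l\le|b_kb_l|+Ch$, we obtain $h^2\|\beta_k\beta_l\partial_k\partial_l\tilde u\|^2\lesssim a(u)$. Lemmas B.1 and B.2 and bounded overlap give the last estimate. ∎

**Lemma B.5** (Coercivity for generic fields). *If every trapped field line contains a point where $b_1b_2b_3\ne0$, then $h|u|_1\lesssim\|\partial_bu\|$ on $V_h$.*

*Proof.* Otherwise there are $h\to0$ and $u_h\in V_h$ with $|u_h|_1=1$ and $\|\partial_bu_h\|=o(h)$. We may assume that $u_h\to U$ weakly in $H^1(\mathbb R^3)$ and strongly in $L^2$. Then $\partial_bU=0$, and $U=0$ outside $\bar\Omega$.

*Regularity where $b_1b_2b_3\ne0$.* Consider a closed ball on which $b_1b_2b_3\ne0$. Repeat the jump estimate of Lemma B.4, with the linear Taylor polynomial of $b$ in place of $b(x_F)$. For the faces in the ball this gives

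$$\sum_Fh\,\|[\partial_nu_h]\|_F^2\lesssim\|\partial_bu_h\|^2+h^4=o(h^2).$$

Let $u_h^*$ be the convolution of $u_h$ with an even tensor-product mollifier of width $h$. This mollifier reproduces trilinear polynomials. On a patch of boundedly many cells, the jumps control the distance of $u_h$ from a single trilinear polynomial. Hence, on a smaller ball,

$$\|u_h-u_h^*\|=o(h^2),\qquad \|\partial_k^2u_h^*\|\to0\quad(k=1,2,3).$$

So $U$ is harmonic there. By interior elliptic regularity, $u_h^*$ is bounded in $H^2$ on a still smaller ball.

*Transport.* By hypothesis, every $x\in\bar\Omega$ has a neighborhood $O$ and a time $t$ such that $\phi_t(O)$ lies in such a ball or outside $\bar\Omega$. Put $W_h=u_h^*\circ\phi_t$ in the first case and $W_h=0$ in the second. Then $W_h$ is bounded in $H^2(O)$. Integrating $\partial_bu_h$ along the flow gives $\|u_h-W_h\|_O=o(h)$.

On a smaller neighborhood, the inverse and interpolation inequalities give

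$$|u_h-W_h|_1\lesssim h^{-1}\|u_h-I_hW_h\|+|I_hW_h-W_h|_1\to0 .$$

Thus $u_h$ is precompact in $H^1$, and $|U|_1=1$.

*Maximum principle.* On $O$ we have $U=U\circ\phi_t$, and $U$ is harmonic on $\phi_t(O)$. So $U$ is continuous. By the maximum principle, the set where $|U|$ is maximal is open as well as closed in $\mathbb R^3$. Hence $U=0$, a contradiction. ∎

### B.2 Main result

*Proof of Theorem 1.* We verify Lemma A.1 with $\Theta=h^{-3\eta}$, using the lifting of Lemma B.4. Condition (i) is Lemma B.3.

*Condition (ii).* Put $\nu_i^2=\sum_{j\le q}h^{2j}|\tilde u|_{j,B_i}^2$. Then

$$\sum_i\nu_i^2\lesssim\|u\|^2\lesssim h^{-2}a(u).$$

By (8) and $r_i\gtrsim h$, both $h^q|f_i|_q$ and $h^q|z_i|_q$ are $O(\nu_i)$. Since $\eta(q-2)\ge4$, estimate (2) gives

$$\|f_i-g_i\|_{H^2}+\|z_i-v_i\|_{H^2}\lesssim h^2\nu_i .$$

For any $z$ on $Q_i$ we have $e_i^+(z)+h^{-2}\|P_iz\|^2\lesssim h^{-2}\|z\|_{H^2}^2$. The first sum in $u_J$ vanishes, because $\tilde u$ interpolates $u$. With (8) and Lemma B.4, this proves (ii).

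*Condition (iii).* Let $t_i$ be the mean of $\tilde u$ on $B(x_i,r_i)$. Projections preserve constants, and $i\sim j$ implies $B(x_j,r_j)\subset B_i$. The Poincaré inequality on $B_i$ therefore gives

$$|g_i|_1^2+r_i^{-2}\|g_i-t_i\|^2+\sum_{j\sim i}r_i(t_i-t_j)^2\lesssim|\tilde u|_{1,B_i}^2 .$$

Boxes with $i\in\partial$ have $r_i\asymp h$ and lie within distance $3h$ of the wall. Since $u$ vanishes on the wall,

$$\sum_{i\in\partial}r_it_i^2\lesssim h^{-2}\|\tilde u-u\|^2+h^{-2}\|u\|_{\{\delta\le3h\}}^2\lesssim|u|_1^2 .$$

Hence $D(c)\lesssim|u|_1^2+\sigma\|u\|^2\lesssim h^{-2}a(u)$, which is (iii). We conclude that $\operatorname{cond}(\mathcal BA)\lesssim h^{-6\eta}$.

*The bound $S\lesssim\Theta D$.* For any coarse vector, write

$$P_0c=\sum_iP_i(g_i-t_i)+I_hT,\qquad T=\sum_jt_j\chi_j .$$

On $B(x_i,r_i)$ we have $|\nabla T|\lesssim r_i^{-1}\sum_{j\sim i}|t_j-t_i|$, with an additional term $r_i^{-1}|t_i|$ if $i\in\partial$. As $r_i\gtrsim h$, it follows that $|I_hT|_1^2\lesssim D(c)$. The last two bounds of Lemma B.3 then give

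$$a(P_0c)\lesssim|P_0c|_1^2+\sigma\|P_0c\|^2\lesssim h^{-3\eta}D(c).$$

*Cost.* In B-spline coefficients $c_{ik}$,

$$|g_i|_1^2\asymp r_i\sum_{k,k'\text{ adjacent}}(c_{ik}-c_{ik'})^2,\qquad \|g_i-t_i\|^2\asymp r_iw_i^2\sum_k(c_{ik}-t_i)^2 .$$

So (5) is equivalent to a grounded graph Laplacian with $O(m)$ edges. The graph is connected, because the balls cover $\Omega_h$ and so each box is linked by $\sim$ to one in $\partial$.

Kyng and Sachdeva [23] compute, in expected time $O(m\log^3m)$, a triangular factorization of such a Laplacian with $O(m\log^3m)$ nonzeros. With high probability it lies between $1/2$ and $3/2$ times the Laplacian. We use it to precondition the Chebyshev steps.

By Lemma B.1, $m\lesssim h^{-2-3\eta}\log(1/h)$. By Lemma 3, $S$ has $O(mh^{-2\eta})$ nonzeros. There are $O(h^{-1-3\eta/2})$ Chebyshev steps, and the FFTs cost $O(h^{-3-3\eta}\log N)$. With $O(h^{-3\eta})$ outer iterations, the total is $O(h^{-3-10\eta})$. Renaming $\eta$ proves case 1.

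*Small $\epsilon$.* For $\epsilon<h^2$, use the preconditioner built for $\epsilon=h^2$. In case 2 the inverse inequality gives $\bar a\asymp a$, and in case 3 Lemma B.5 does. In general $a\le\bar a\lesssim(h^2/\epsilon)\,a$, which gives the last claim. ∎

## Appendix C. Derivations of the tetrahedral results

### C.1 Auxiliary results

Let $\varphi\in C_c^\infty(B(0,1))$ have integral one and vanishing moments of orders $1,\dots,p$. In this appendix $\tilde u=u*\varphi_h$.

**Lemma C.1** (Smoothing). *Summing over the elements $K$ that meet $\Omega_{\rho/2}$,*

$$\sum_K\Big(h\|u-\tilde u\|_{L^\infty(K)}^2+h^{-2}\|u-\tilde u\|_K^2+|u-\tilde u|_{1,K}^2+h^{2p}|\tilde u|_{p+1,K}^2\Big)\lesssim J(u).$$

*Proof.* Let $\omega$ be the $h$-neighborhood of $K$. It is open and convex, so the $O(1)$ elements meeting it are connected through faces that meet it. These faces belong to $\mathcal F$. By equivalence of norms on polynomials,

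$$\|u-u_K\|_\omega^2\lesssim\sum_F\|\pi_F\|_{\omega_F}^2 ,$$

with the sum taken over those faces. Convolution with $\varphi_h$ reproduces $u_K$, so $\tilde u-u=(u-u_K)*\varphi_h$ on $K$. Each term in the lemma is thus at most $Ch^{-2}\|u-u_K\|_\omega^2$. Summing over $K$ gives the claim. ∎

**Lemma C.2** (Coercivity). *Under the hypothesis of Theorem 2, there is a constant $\delta_0>0$ such that*

$$h^2\int_{\{\delta<\delta_0\}}\frac{u^2}{(\delta+h)^2}+h^{2p}\|u\|^2\lesssim\bar a(u),\qquad u\in V_h .$$

*Proof.* If $\epsilon\ge h^2$, this is Hardy's inequality $\|u/\delta\|\lesssim|u|_1$ on a Lipschitz domain.

Otherwise, each boundary point has a neighborhood that some $\phi_t$ maps outside $\bar\Omega$. Integrating $\partial_bu$ along the flow and using compactness of $\partial\Omega$ gives a $\delta_0$ with

$$\|u\|_{\{\delta<\delta_0\}}\lesssim\|\partial_bu\| .$$

This bounds the first term.

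Fix a smooth open set $U$ with $\Omega_{\delta_0/2}\subset U\Subset\Omega$. Each component of $U$ meets $\{\delta<\delta_0/2\}$ in a nonempty open set. So the Poincaré inequality of order $p+1$ gives

$$\|\tilde u\|_U\lesssim|\tilde u|_{p+1,U}+\|u\|_{\{\delta<\delta_0\}} .$$

Lemma C.1 now bounds the second term. ∎

**Lemma C.3** (Locking). *Under the hypothesis of Theorem 2, $\bar a\lesssim R^{2p+4}a$ on every $(\gamma,R)$-non-aligned mesh.*

*Proof.* Let $F=K\cap K'$ be transversal. The polynomial $\pi_F$ vanishes on the plane of $F$. By scaling and compactness,

$$\|\pi_F\|_{\omega_F}\lesssim h\,\|b(x_F)\cdot\nabla\pi_F\|_{\omega_F}.$$

Let $\tilde b$ be the Taylor polynomial of $b$ of degree $p+1$ at $x_F$. Replacing $b(x_F)$ by $\tilde b$ on the right costs $O(h)\|\pi_F\|_{\omega_F}$, which is absorbed on the left.

The function $\tilde b\cdot\nabla u_K$ is a polynomial of bounded degree, so its norms on $\omega_F$ and on $K$ are equivalent. The same holds for $K'$. Hence

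$$h^{-1}\|\pi_F\|_{\omega_F}\lesssim\|\partial_bu\|_{\omega_F}+h^{p+2}|u|_{1,\omega_F}.$$

For an arbitrary $F_0\in\mathcal F$, the polynomial $\pi_{F_0}$ is a signed sum of at most $R$ such polynomials $\pi_F$ along a chain. Polynomial growth gives $\|\pi_F\|_{\omega_{F_0}}\lesssim R^p\|\pi_F\|_{\omega_F}$. Each face occurs in $O(R^3)$ chains. With the inverse inequality and Lemma C.2,

$$J(u)\lesssim R^{2p+4}\big(\|\partial_bu\|^2+h^{2p+2}\|u\|^2\big)\lesssim R^{2p+4}\big(a(u)+h^2\bar a(u)\big).$$

The last term is absorbed, because $R^{2p+4}h^2\to0$. ∎

### C.2 Main results

*Proof of Theorem 2.* We verify Lemma A.1 with $\Theta=1$.

*Condition (i).* Let $V\in H^{p+1}(\mathbb R^3)$ be supported in $\Omega$. The Bramble–Hilbert lemma gives

$$h^{-2}\|V-I_hV\|^2+|V-I_hV|_1^2+J(I_hV)\lesssim h^{2p}|V|_{p+1}^2 .$$

Apply this to $V=\chi_i\cdot z\circ X_i$. The chain rule and (6) give, for all $z\in H^{p+1}(Q_i)$,

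$$\bar a(P_iz)\lesssim e_i^+(z),\qquad h^{-2}\|P_iz\|^2\lesssim h^{-2}\|z\|^2+e_i^+(z). \tag{9}$$

This proves (i). The choice of $w_i$ and the inverse inequality give $e_i^+(g)\lesssim(r_i^{-2}+\sigma)\|g\|^2$ for every coarse spline $g$. Hence $S\lesssim D$.

*Condition (ii).* The chain rule produces derivatives of $\tilde u$ of order at most $p$, and we bound them by interpolation on $B_i$. This gives

$$e_i(\hat u_i)\lesssim\|\partial_b\tilde u\|_{B_i}^2+\epsilon|\tilde u|_{1,B_i}^2+\sigma\|\tilde u\|_{B_i}^2+h^{2p}|\tilde u|_{p+1,B_i}^2+(h/r_i)^{2p}\|u\|_{2B_i}^2 .$$

The first four terms sum to $O(\bar a(u))$ by Lemma C.1 and the triangle inequality. The last term does so by Lemma C.2. Thus

$$\sum_ie_i(\hat u_i)\lesssim\bar a(u). \tag{10}$$

By (2) and the choice of $w_i$,

$$r_i^{-1}\|f_i-g_i\|\lesssim r_i^{-1}\min\big\{w_i|f_i|_1,\ w_i^{p+1}|f_i|_{p+1}\big\}\lesssim e_i(\hat u_i)^{1/2}.$$

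The other terms of $e_i^+(f_i-g_i)$ are bounded by the first estimate in (8). The second estimate in (8) then gives $e_i^+(z_i)\lesssim e_i(\hat u_i)$. By (2) again,

$$h^{-2}\|z_i-v_i\|^2+e_i^+(z_i-v_i)\lesssim h^{2p}|z_i|_{p+1}^2\le e_i^+(z_i).$$

With (9) and (10), this bounds $\sum_ie_i^+(v_i)$ and the second sum in $u_J$. The $L^\infty$ estimate in Lemma C.1 bounds the first sum in $u_J$.

*Condition (iii).* We have $D(c)\lesssim h^{-2}\|u\|^2$, so $h^{2p+2}D(c)\lesssim\bar a(u)$ by Lemma C.2.

Choose $Zz$ to equal, on each core box, the projection $g_i^H$ of $f_i$ onto the splines of spacing $H_i$. If $H_i=w_i$, then $g_i^H=g_i$. Otherwise the spaces are nested, so $\|g_i-g_i^H\|\le\|f_i-g_i^H\|$. Since $r_i\asymp1$ on core boxes, (2) gives

$$(r_i^{-2}+\sigma)\|g_i-g_i^H\|^2\lesssim(\tau^{-1}+1)\,e_i(\hat u_i).$$

For the other boxes, $2B_i\subset\{\delta<\delta_0\}$. Together with $u_\partial$, they contribute at most a constant times

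$$R^2\int_{\{\delta<\delta_0\}}\frac{u^2}{(\delta+h)^2}+\sigma\|u\|^2\lesssim R^2h^{-2}\bar a(u).$$

Hence $D(c-Zz)\lesssim\kappa\,\bar a(u)$. This proves part 1, and Lemma C.3 gives part 2.

*Cost.* There are $O(r^{-2})$ boxes of radius comparable to $r$. Each has $O(r^2/w_i^2)$ coarse unknowns, where $w_i\gtrsim h(r/h)^{1/(p+1)}$. Summing over dyadic $r\gtrsim h$ and adding the wall nodes gives $m\lesssim Rh^{-2}$.

The matrix $Z$ has $O(H^{-2})$ columns and $O(1)$ nonzeros per row. A dense Cholesky factorization of $Z^\top SZ$ costs $O(H^{-6})$, and each solve with it costs $O(H^{-4})$. By Lemmas 2 and 3, setup and one application cost

$$O\big(N\log N+H^{-6}+(Rh^{-2}+H^{-4})\sqrt\kappa\,\big).$$

If $p\le3$ or $\epsilon\ge h^3$, then $H=h^{1/2}$ and $\tau=\epsilon/h+h^{p-1}\ge h^2$. The cost is then $O(R^2N\log N)$.

Otherwise $h^p=H^{p+3}$, so $\tau\ge H^4$, and also $H^2\le h$. The cost is then $O(R^2H^{-6})=O(R^2N^{2p/(p+3)})$. ∎

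*Proof of Theorem 3.* Call a face *bad* if its three vertices are interior and it is not transversal.

*Probability of a bad face.* Let a face have displaced vertices $z_1,z_2,z_3$, and let $b_0$ be the value of $b$ at its original barycenter. If the face is bad, then

$$|\det(z_2-z_1,\ z_3-z_1,\ b_0)|\lesssim\gamma h^2 .$$

The event $|(z_2-z_1)\times b_0|\le\sqrt\gamma\,h$ has probability $O(\gamma)$. Outside that event, $z_3$ must lie in a slab of width $O(\sqrt\gamma\,h)$. So a face is bad with probability $O(\sqrt\gamma)$.

This event depends only on the three vertices of the face, and each face shares a vertex with $O(1)$ others. For small $\gamma$, the algorithmic Lovász local lemma [24] therefore finds a displacement with no bad face, after $O(N)$ expected resamplings. This proves part 2.

*Clusters.* A *cluster* is a connected component of the union of the closed bad faces. There are at most $CN\,C^\ell$ connected sets of $\ell$ faces. Each contains at least $\ell/C$ pairwise disjoint faces, and these are bad independently.

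For small $\gamma$ and $\ell=\lceil\log(1/h)\rceil$, a union bound shows that all clusters have fewer than $\ell$ faces, with probability at least $1-h$. Assume this, and take $R$ to be a large multiple of $\ell$. Let $F\in\mathcal F$ be bad, with cluster $\Gamma$. All elements that meet the convex hull of $\Gamma$ then have only interior vertices.

*The complement of $\Gamma$ is connected.* If not, it has a bounded component $U$. Up to a null set, $U$ is a union of elements whose boundary faces lie in $\Gamma$. On those faces $|b(x_F)\cdot n|\le\gamma+C\ell h\le2\gamma$.

Let $z$ be a vertex of $\bar U$ that maximizes $b(x_F)\cdot x$. Let $\psi=(1-|x-z|/(ch))_+$, with $c$ so small that $\psi$ is supported in the elements containing $z$. The divergence theorem gives

$$\int_Ub(x_F)\cdot\nabla\psi=\int_{\partial U}\psi\,b(x_F)\cdot n\lesssim\gamma h^2 .$$

The integrand on the left is nonnegative, by the choice of $z$. Its integral over one element of $U$ at $z$ is $\gtrsim h^2$, because that element subtends a solid angle bounded below. For small $\gamma$ this is a contradiction.

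*The chain.* Let $O$ be a connected open neighborhood of $\Gamma$, so thin that it meets only faces and elements touching $\Gamma$. The connected open sets $O$ and $\mathbb R^3\setminus\Gamma$ cover the simply connected space $\mathbb R^3$. By the Mayer–Vietoris sequence, their intersection $O\setminus\Gamma$ is connected.

So a path in $O\setminus\Gamma$ that avoids all edges joins the two sides of $F$. The faces it crosses touch $\Gamma$ without belonging to it, and are therefore transversal. It visits only the $O(\ell)$ elements that touch $\Gamma$. Removing repetitions gives a chain of at most $R$ elements, which proves part 1. ∎
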